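# Sharp dimension reduction for the cubic Schrödinger equation in thin curved waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méhats and Raymond approximated the cubic Schrödinger equation in a curved strip of width ε by a one-dimensional equation. Their $L^2$ error is $O(\varepsilon^{1/2})$ for data of bounded energy and $O(\varepsilon)$ for data bounded in the graph norm. Under the same hypotheses we prove the rates $O(\varepsilon)$ and $O(\varepsilon^2)$, in a stronger norm, and show that both are optimal. We also remove the bounded-energy hypothesis: our constants depend only on the mass, and the reduction holds in the optimal energy range $o(\varepsilon^{-2})$. This rests on a Strichartz estimate for curved strips that is uniform in the width. The optimal rates also hold in untwisted three-dimensional tubes with centred cross-section.

## 1. Introduction

### Setting

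Let $\mathbb M=\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, and let $d\in\{1,2\}$. Let $\Gamma:\mathbb M\to\mathbb R^{1+d}$ be a unit-speed curve with an orthonormal normal frame $(\nu_j)$ on $\mathbb M$ satisfying $\nu_j'=-\kappa_j\Gamma'$. Assume $\kappa=(\kappa_j)\in W^{2,\infty}$. The cross-section $\omega$ is $(-1,1)$ if $d=1$, and a smooth bounded connected domain in $\mathbb R^2$ if $d=2$.

Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of $\omega$, with real orthonormal eigenfunctions $\chi_j$. Put $\chi=\chi_1$ and $L=-\Delta_y-\mu_1$. We assume
$$\int_\omega y\chi^2\,dy=\int_\omega y\chi^4\,dy=0. \tag{1}$$
This holds whenever $\omega=-\omega$, in particular for $d=1$.

The waveguide is the image of $S=\mathbb M\times\omega$ under $(x,y)\mapsto\Gamma(x)+\varepsilon\sum y_j\nu_j(x)$, which is assumed injective for small ε. On it we consider $i\psi_t=-\Delta\psi+\lambda\varepsilon^d|\psi|^2\psi$ with Dirichlet conditions, where $\lambda\in\mathbb R$. Set $m=1-\varepsilon y\cdot\kappa$. The standard substitution $\varphi=e^{i\mu_1t/\varepsilon^2}\varepsilon^{d/2}m^{1/2}\psi$ (see [DE, MR]) gives
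$$i\varphi_t=A\varphi+N(\varphi),\qquad \varphi(0)=\varphi_0\in H^1_0(S), \tag{2}$$
where $N(u)=\lambda m^{-1}|u|^2u$ and
$$A=-\partial_xm^{-2}\partial_x+\varepsilon^{-2}L+W,\qquad W=-\frac{|\kappa|^2}{4m^2}-\frac{\varepsilon y\cdot\kappa''}{2m^3}-\frac{5\varepsilon^2(y\cdot\kappa')^2}{4m^4}.$$
The energy is $\mathcal E(u)=\frac12\langle Au,u\rangle+\frac\lambda4\int m^{-1}|u|^4$. With $V=-|\kappa|^2/4$ and $\gamma=\int\chi^4$, the limit equation is
$$i\theta_t=-\theta_{xx}+V\theta+\lambda\gamma|\theta|^2\theta. \tag{3}$$
We denote by θ its solution with datum $\theta_0=\int_\omega\varphi_0\chi\,dy$.

Write $\|\cdot\|$ for the $L^2$ norm, put $A_0=-\partial_x^2+\varepsilon^{-2}L$, and define
$$\|u\|_{X^s}=\|(1+A_0)^{s/2}u\|,\qquad \|u\|_*^2=\|\varepsilon u_x\|^2+\|\nabla_yu\|^2,$$
$$\operatorname{err}(T)=\sup_{0\le t\le T}\|\varphi(t)-\theta(t)\chi\|.$$
Since $\|u\|_*^2=\varepsilon^2\langle A_0u,u\rangle+\mu_1\|u\|^2$, we have $\|u\|_*\simeq\|u\|+\varepsilon\|u\|_{X^1}$.

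A *solution* of (2) means a function in $L^\infty_{\rm loc}H^1_0\cap W^{1,\infty}_{\rm loc}H^{-1}$ that solves (2), conserves $\|\varphi\|$, and satisfies $\mathcal E(\varphi(t))\le\mathcal E(\varphi_0)$. We use three known existence results.

- Solutions exist for a time depending only on ε and a bound for $\|\varphi_0\|_{H^1}$ [C, Theorem 3.3.5].
- If $d=1$, $\|\varphi_0\|\le M$ and ε is small in terms of $M$, the solution is unique, global and continuous in $H^1_0$ [MR, Proposition 3.2].
- Equation (3) is globally well posed in $H^1$ and $H^2$. It conserves mass and $E_0(\theta)=\frac12\int(|\theta_x|^2+V|\theta|^2)+\frac{\lambda\gamma}4\int|\theta|^4$ [MR, Proposition 3.1].

### Previous results

For $d=1$, Méhats and Raymond [MR, Theorems 1.4 and 1.5] proved $\operatorname{err}(T)=O(\varepsilon^{1/2})$ for bounded mass and energy, and $\operatorname{err}(T)=O(\varepsilon)$ for bounded graph norm. These hypotheses amount to boundedness in $X^1$ and $X^2$ respectively (Section 2 below and [MR, Lemma 2.1]). To my knowledge these are the best bounds known for (2).

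For *straight* confinement by a potential, second-order averaging is known for regular data [BCCM], and an $L^2$ error estimate is known at bounded energy [HJ1, Theorem A.1]. In those problems the linear flow does not couple the transverse modes.

For a toroidal trap at bounded energy, Hong and Jin [HJ2] derive the one-dimensional equation in the weak-* sense. Von Keler and Teufel [KT] derive it from repulsive many-body dynamics in curved tubes, for $H^2$ profiles, and remark that their rates are likely far from optimal. Energies of order $\varepsilon^{-2}$ have been treated for the *linear* equation [WT].

### New results

Let $P_\varepsilon$ be the Fourier projection onto $|\xi|\le1/\varepsilon$ in $x$. Set
$$a_0=P_\varepsilon\theta_0,\qquad \delta=\|\varphi_0-a_0\chi\|_*+\varepsilon^2\|a_0\|_{H^2}.$$
Throughout, constants and the required smallness of ε depend only on $M$, λ and the geometry, unless stated otherwise.

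**Theorem 1 (no energy bound).** *Let $d=1$, $\varphi_0\in H_0^1(S)$ and $\|\varphi_0\|\le M$. For small ε and all $t\ge0$,*
$$\|\varphi(t)-\theta(t)\chi\|_*\le Ce^{Ct}\delta. \tag{4}$$

**Theorem 2 (strips and tubes).** *Let $d\in\{1,2\}$ and $\|\varphi_0\|_{X^1}\le M$. For small ε, equation (2) has a global solution, and every solution satisfies (4).*

**Corollary 3.**

(a) *Under the hypotheses of either theorem, for $1\le s\le2$,*
$$\|\varphi(t)-\theta(t)\chi\|+\varepsilon\|\varphi(t)-\theta(t)\chi\|_{X^1}\le Ce^{Ct}\varepsilon^s\|\varphi_0\|_{X^s}.$$

(b) *In Theorem 1, $\operatorname{err}(T)\le Ce^{CT}\varepsilon(1+\mathcal E(\varphi_0)_+)^{1/2}$. Thus the reduction holds whenever $\mathcal E(\varphi_0)=o(\varepsilon^{-2})$.*

(c) *If $\varphi_0=\theta_0\chi$ with $\theta_0\in H^1$ fixed, then $\|\varphi(t)-\theta(t)\chi\|_{X^1}\to0$, locally uniformly in $t$.*

The cases $s=1,2$ of (a) square both rates of [MR]. The factor $e^{Ct}$ also gives convergence up to times $c_0\log(1/\varepsilon)$ for these data, with $c_0>0$ small.

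**Theorem 4 (optimality).** *Fix $T>0$.*

(i) *For every waveguide and $s\in[1,2]$, there are data bounded in $X^s$ with $\operatorname{err}(T)=\varepsilon^s$.*

(ii) *If $\lambda\ne0$ and $\varphi_0=\theta_0\chi$ with any fixed $\theta_0\in H^2\setminus\{0\}$, then $\liminf_{\varepsilon\to0}\varepsilon^{-2}\operatorname{err}(T)>0$.*

(iii) *Let $d=1$ and let the curve be closed. There are $\xi_0,\alpha_0,c_0,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $0<\alpha\le\alpha_0$, the datum $\varphi_0=\alpha e^{inx}\chi$ with $n=\lfloor\xi_0/\varepsilon\rfloor$ gives $\operatorname{err}(T)\ge c_0\alpha$.*

In (iii), the choice $\alpha=\varepsilon^s$ shows that Corollary 3(a) is sharp even when the initial error is zero. A fixed small α shows that the reduction can fail at energies that are an arbitrarily small multiple of $\varepsilon^{-2}$.

**Method.** By (1), the terms of order ε in (2) send the first mode into its orthogonal complement, where small correctors remove them. A relative energy inequality then controls $\|\cdot\|_*$ by $\|\cdot\|$; a related energy comparison appears in [KT]. This proves Theorem 2.

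Theorem 1 also needs the uniform Strichartz estimate of Section 6. Its proof combines a normal form, in the spirit of adiabatic theory [WT], with frequency-dependent time intervals as in [BGT].

## 2. Energy bounds

Let $H^k_x=H^k(\mathbb M;L^2(\omega))$. The function $m^{-2}-1$ and its $x$-derivative are $O(\varepsilon)$, and $W$ is bounded. Hence
$$|\langle(A-A_0)u,u\rangle|\lesssim\varepsilon\|u_x\|^2+\|u\|^2,\qquad \|(A-A_0)u\|\lesssim\varepsilon\|u\|_{H^2_x}+\|u\|. \tag{5}$$

For $u\in H^1_0(S)$, combine the Gagliardo–Nirenberg inequality $\|u\|_{L^4_y}^4\lesssim\|u\|_{L^2_y}^{4-d}\|\nabla_yu\|_{L^2_y}^d$ with $\sup_x\|u\|_{L^2_y}^2\lesssim\|u\|\|u\|_{H^1_x}$. This gives
$$\|u\|_{L^4}^4\lesssim\|u\|^{3-d}\|u\|_{H^1_x}\|\nabla_yu\|^d\lesssim\|u\|\|u\|_{H^1_x}\|u\|_*^2. \tag{6}$$
In particular,
$$\|u\|_{L^4}^4\lesssim\varepsilon^{-1}\|u\|^2\|u\|_*^2\qquad(d=1). \tag{7}$$

**Lemma 5.**

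(a) *In Theorem 1, $\|\varphi(t)\|_*\lesssim\|\varphi_0\|_*$ and $\|\varphi_0\|_{X^1}^2\lesssim1+\mathcal E(\varphi_0)_+$.*

(b) *In Theorem 2, every solution satisfies $\|\varphi(t)\|_{X^1}\lesssim1$, and a global solution exists.*

(c) *For $1\le s\le2$, we have $\delta\lesssim\varepsilon^s\|\varphi_0\|_{X^s}$.*

*Proof.* Let $\|u\|\le M$ and $R=\|u\|_{X^1}$. By (5) and (6),
$$\|u\|_{L^4}^4\lesssim R(1+\varepsilon R)^d,\qquad R^2\le4\mathcal E(u)+C+C\|u\|_{L^4}^4. \tag{8}$$

(a) By (5) and (7), $2\varepsilon^2\mathcal E(u)+\mu_1\|u\|^2=(1+O(\varepsilon))\|u\|_*^2$. This gives the first bound. The second follows from (8) by absorption.

(b) Here $\mathcal E(\varphi_0)\le C$. The function $Y(t)=1+\|\varphi(t)\|_{L^4}^4$ is continuous, since $\varphi\in C_tL^2\cap L^\infty_{\rm loc}L^6$. By (8), $Y(0)\lesssim1$, $\|\varphi(t)\|_{X^1}^2\lesssim Y(t)$, and $Y\lesssim Y^{1/2}+\varepsilon^2Y^{3/2}$. For small ε, continuity forces $Y\lesssim1$. Local solutions can therefore be concatenated indefinitely.

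(c) The map $\varphi_0\mapsto\varphi_0-a_0\chi$ is an orthogonal projection commuting with $A_0$. On its range $\varepsilon^2A_0\ge\min(1,\mu_2-\mu_1)$, so $\varepsilon^2A_0+\mu_1\lesssim(\varepsilon^2A_0)^s$ there. For the second term in δ, use $\varepsilon^2\langle\xi\rangle^2\lesssim\varepsilon^s\langle\xi\rangle^s$ on $|\xi|\le1/\varepsilon$. ∎

*Proof of Corollary 3, given (4).* Parts (a) and (b) follow from Lemma 5. In (c), $\delta/\varepsilon\lesssim\|\min(1,\varepsilon\langle\xi\rangle)\langle\xi\rangle\hat\theta_0\|$, which tends to zero by dominated convergence. ∎

## 3. The one-dimensional equation

From now on $I=[t_0,t_0+\tau]$ with $\tau\le1$, and $L^q_I$ denotes the space-time $L^q$ norm over $I$.

We use the Christ–Kiselev lemma [CK]: if an integral operator in time is bounded from $L^p_t$ to $L^q_t$ (Banach-valued) with $p<q$, then so is its retarded part, with norm larger by at most a factor $C_{p,q}$.

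The next estimate goes back to Zygmund and Bourgain [B].

**Lemma 6.** *If $iv_t+v_{xx}=F_1+F_2$ on $I\times\mathbb M$, then*
$$\sup_I\|v\|+\tau^{-1/8}\|v\|_{L^4_I}\lesssim\|v(t_0)\|+\|F_1\|_{L^1(I;L^2)}+\tau^{1/8}\|F_2\|_{L^{4/3}_I}.$$

*Proof.* Take $t_0=0$ and $v=e^{it\partial_x^2}h$. Put $h_n(k)=|\hat h(k)\hat h(n-k)|$ and $\Omega_n(k)=2(k-n/2)^2$. Majorize the indicator of $I$ by $e^{1-|t|/\tau}$ and apply Plancherel's theorem to $v^2$. With Lebesgue or counting measure in frequency,
$$\|v\|_{L^4_I}^4\lesssim\iiint\frac{\tau\,h_n(k)h_n(k')}{1+\tau^2(\Omega_n(k)-\Omega_n(k'))^2}\,dk\,dk'\,dn.$$
The preimage under $\Omega_n$ of an interval of length $1/\tau$ has measure $O(\tau^{-1/2})$. Schur's test therefore bounds the integral by $C\tau^{1/2}\|h\|^4$. The forcing terms are handled by Minkowski's inequality, duality and the Christ–Kiselev lemma. ∎

Let $a$ be any $H^1$ solution of (3) with $\|a(0)\|\le M$. Write
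$$f=|a|^2a,\qquad \mathcal Df=|f|+|f_x|+|f_{xx}|+|f_t|,\qquad \|v\|_{Z_I}=\sup_I\|v\|+\|v\|_{L^4_I}.$$
If $a\in H^2$, then $\|f\|_{H^1}\lesssim\|a\|\|a\|_{H^1}^2\lesssim\|a\|^2\|a\|_{H^2}$. Hence, at each time,
$$\|f\|_{H^1}+\|a_t\|\lesssim\|a\|_{H^2}. \tag{9}$$
Integration by parts gives $\int|a_x|^4\le3\int|a||a_x|^2|a_{xx}|$. Hence
$$\|a_x\|_{L^4}^2\le3\min\big(\|a\|_{L^4}\|a_{xx}\|_{L^4},\ \|a\|_{L^\infty}\|a_{xx}\|\big). \tag{10}$$

**Lemma 7.** *Let $I\subset[0,T]$.*

(a) *We have $\|a\|_{L^4_I}\lesssim\tau^{1/8}\|a(0)\|$ and $\|a_x\|_{Z_I}\lesssim\|a(0)\|_{H^1}$.*

(b) *If $a(0)\in H^2$, then $\sum_{j\le2}\|\partial_x^ja\|_{Z_I}+\|\mathcal Df\|_{L^{4/3}_I}\lesssim e^{CT}\|a(0)\|_{H^2}$.*

(c) *If $\varepsilon\|a(0)\|_{H^1}\le2M$ and $\|\theta_0\|\le M$, then $\|(\theta-a)(t)\chi\|_*\lesssim e^{Ct}\|(\theta-a)(0)\chi\|_*$.*

*Proof.* By subdivision we may assume that τ is smaller than a fixed constant. Lemma 6 gives
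$$\|a\|_{L^4_I}\lesssim\tau^{1/8}\|a(0)\|+\tau^{1/4}\|a\|_{L^4_I}^3.$$
Continuity in τ yields the first bound in (a).

For $k=1,2$, put $Y_k=\sum_{j\le k}\|\partial_x^ja\|_{Z_I}$. For an $H^k$ solution this is finite by Lemma 6. Hölder's inequality and (10) give $\sum_{j\le k}\|\partial_x^jf\|_{L^{4/3}_I}\lesssim Y_k$. Since $V\in W^{2,\infty}$, Lemma 6 gives
$$Y_k\lesssim\|a(t_0)\|_{H^k}+\tau^{1/8}Y_k,$$
and we absorb the last term.

For $k=1$, note that $\|a\|_{L^4}^4\lesssim\|a\|\|a\|_{H^1}$ implies $E_0(a)+C\|a\|^2\simeq\|a\|_{H^1}^2$ for large $C$. The conservation laws then complete (a).

For $k=2$, iteration gives the bound on $Y_2$ in (b). The equation and (9) give $\|a_t\|_{L^4_I}\lesssim Y_2$, and hence $\|f_t\|_{L^{4/3}_I}\lesssim Y_2$. This proves (b).

For (c), put $r=\theta-a$ and $F=|\theta|^2\theta-|a|^2a$. Then
$$|F|+|\varepsilon F_x|\lesssim(|\theta|+|a|+|\varepsilon a_x|)^2(|r|+|\varepsilon r_x|).$$
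By (a), the functions $\theta$, $a$ and $\varepsilon a_x$ are bounded in $L^4_I$. Thus $Y=\|r\|_{Z_I}+\|\varepsilon r_x\|_{Z_I}$ satisfies $Y\lesssim\|r(t_0)\chi\|_*+\tau^{1/8}Y$. Absorb and iterate. ∎

From now on, $a$ is the solution of (3) with datum $a_0=P_\varepsilon\theta_0$, and
$$w=\varphi-a\chi,\qquad \beta(t)=\varepsilon^2\|a(t)\|_{H^2}.$$
Lemma 7(b) gives $\beta(t)\lesssim e^{Ct}\delta$. We also have $\varepsilon\|a_0\|_{H^1}\le2M$ and $\|(\theta_0-a_0)\chi\|_*\le\delta$. By Lemma 7(c), estimate (4) therefore follows from
$$\|w(t)\|_*\lesssim e^{Ct}\delta. \tag{11}$$

## 4. An approximate solution

**Lemma 8.** *There is $c\in C_t(H^2\cap H^1_0)\cap C^1_tL^2$ such that*
$$(i\partial_t-A)(a\chi+c)=N(a\chi)+\rho_1+\rho_2,$$
*where, at each time and for $q\in\{4/3,2\}$,*
$$\|c\|_*+\|\rho_1\|\lesssim\beta,\qquad \|c\|_{L^4}\lesssim\beta+\varepsilon^2\|a_{xx}\|_{L^4},\qquad \|\rho_2\|_{L^q}\lesssim\varepsilon^2\|\mathcal Df\|_{L^q}.$$

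*Proof.* Write $\equiv$ for equality up to terms satisfying the bound for $\rho_1$ or for $\rho_2$.

The operator $J=(1-\varepsilon^2\partial_x^2)^{-1}$ is convolution with a probability density, so it is a contraction on every $L^q$. Put $b=Ja$ and $h=Va+\lambda\gamma f$. Then
$$b-a=\varepsilon^2Ja_{xx},\qquad \varepsilon^k\|b\|_{H^k}\lesssim\beta\quad(k=2,3,4),$$
$$ib_t+b_{xx}=Jh=h+\varepsilon^2Jh_{xx}.$$
We have $m^{-2}=1+2\varepsilon y\cdot\kappa+O(\varepsilon^2)$, also after one $x$-derivative. Moreover $W=V+\varepsilon y\cdot W_1+O(\varepsilon^2)$, where $W_1=-\frac12(|\kappa|^2\kappa+\kappa'')\in L^\infty$. Consequently
$$(i\partial_t-A)(b\chi)\equiv\lambda\gamma f\chi+2\varepsilon\chi\,y\cdot\kappa\,b_{xx}+\varepsilon\chi\,y\cdot(2\kappa'b_x-W_1b). \tag{12}$$

By (1), the functions $y\chi$, $\chi^3-\gamma\chi$ and $y\chi^3$ are orthogonal to χ. On functions orthogonal to χ, both $L$ and $A_0$ are invertible, and $\|A_0^{-1}\|\lesssim\varepsilon^2$. Define
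$$c_1=2\varepsilon^3b_{xx}\,\kappa\cdot L^{-1}(y\chi),\qquad c_2=\varepsilon A_0^{-1}\big[\chi\,y\cdot(2\kappa'b_x-W_1b)\big],$$
$$c_3=-\lambda\varepsilon^2f\,L^{-1}\big[\chi^3-\gamma\chi+\varepsilon\,y\cdot\kappa\,\chi^3\big].$$

*The term $c_1$.* We compute
$$(i\partial_t+\partial_x^2)c_1=2\varepsilon^3(\kappa Jh_{xx}+2\kappa'b_{xxx}+\kappa''b_{xx})\cdot L^{-1}(y\chi).$$
This is $O(\beta)$ in $L^2$, because $\varepsilon\|Jh_{xx}\|\lesssim\|h\|_{H^1}\lesssim\|a\|_{H^2}$ by (9). By (5), $\|(A-A_0)c_1\|\lesssim\varepsilon^4\|b\|_{H^4}+\varepsilon^3\|b\|_{H^2}\lesssim\beta$. Hence $(i\partial_t-A)c_1\equiv-\varepsilon^{-2}Lc_1$, which cancels the second term in (12).

*The term $c_2$.* By (9), $\|\partial_tc_2\|\lesssim\varepsilon^3\|Ja_t\|_{H^1}\lesssim\varepsilon^2\|a_t\|\lesssim\beta$. Also $\|c_2\|_{H^2_x}\lesssim\|A_0c_2\|\lesssim\beta/\varepsilon$ and $\|c_2\|\lesssim\varepsilon\beta$. By (5), $(i\partial_t-A)c_2\equiv-A_0c_2$, which cancels the third term in (12).

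*The term $c_3$.* The function $(i\partial_t+\partial_xm^{-2}\partial_x-W)c_3$ is pointwise $O(\varepsilon^2\mathcal Df)$. Since $m^{-1}=1+\varepsilon y\cdot\kappa+O(\varepsilon^2)$,
$$(i\partial_t-A)c_3\equiv-\varepsilon^{-2}Lc_3\equiv N(a\chi)-\lambda\gamma f\chi.$$

Thus $c=(b-a)\chi+c_1+c_2+c_3$ satisfies the equation.

The bounds above and (9) show that each $c_j$ is $O(\beta)$ in $H^1(S)$. For $c_2$, use $\|c_2\|_{H^1}^2\lesssim\|A_0c_2\|\|c_2\|+\|c_2\|^2$. Each $c_j$ is therefore $O(\beta)$ in $\|\cdot\|_*$ and in $L^4$. Finally, $\|(b-a)\chi\|_*\lesssim\beta$ and $\|b-a\|_{L^4}\le\varepsilon^2\|a_{xx}\|_{L^4}$. ∎

Set $z=w-c$. Then $\|z(0)\|\lesssim\delta$ and
$$iz_t=Az+F,\qquad F=N(\varphi)-N(a\chi)-\rho_1-\rho_2. \tag{13}$$
Since $z\in L^\infty_{\rm loc}H^1_0\cap W^{1,\infty}_{\rm loc}H^{-1}$, the function $\|z\|^2$ is absolutely continuous, and
$$\frac d{dt}\|z\|^2=2\operatorname{Im}\langle F,z\rangle. \tag{14}$$

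## 5. Relative energy and proof of Theorem 2

**Lemma 9.** *Under the hypotheses of either Theorem 1 or Theorem 2,*
$$\|w(t)\|_*+\|z(t)\|_*\lesssim\|z(t)\|+e^{Ct}\delta.$$

*Proof.* Expand the energy at $a\chi$:
$$\mathcal E(\varphi)=\mathcal E(a\chi)+\operatorname{Re}\langle A(a\chi)+N(a\chi),w\rangle+\tfrac12\langle Aw,w\rangle+O\big(\|a\|_{L^\infty}^2\|w\|^2+\|w\|_{L^4}^4\big).$$
We estimate the terms separately.

- By (1), the terms of order ε in $\mathcal E(a\chi)$ vanish. Thus $\mathcal E(a\chi)=E_0(a)+O(\varepsilon^2\|a\|_{H^1}^2)$.
- By $L\chi=0$ and (9), $\|A(a\chi)+N(a\chi)\|\lesssim\|a\|_{H^2}$.
- Since $\|a\|$ and $\|w\|$ are bounded, $\|a\|_{L^\infty}^2\|w\|^2\lesssim\|a\|_{H^2}\|w\|$.
- We have $\varepsilon^2\|w\|_{L^4}^4\lesssim\varepsilon\|w\|_*^2$. In Theorem 1 this is (7). In Theorem 2 it follows from (6), because $\|w\|_{H^1_x}\lesssim1$ by Lemmas 5(b) and 7(a).

Multiplying by $2\varepsilon^2$ and using (5), we obtain
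$$2\varepsilon^2\big(\mathcal E(\varphi)-E_0(a)\big)=(1+O(\varepsilon))\|w\|_*^2+O(\|w\|^2+\beta^2).$$
The left side never exceeds its initial value. That value is $O(\delta^2)$ by the same identity at $t=0$. Hence $\|w\|_*\lesssim\|w\|+\beta+\delta$. The lemma follows from $\|c\|_*\lesssim\beta\lesssim e^{Ct}\delta$. ∎

**Proof of Theorem 2.** Global existence is Lemma 5(b). Here $\|a\|_{H^1}+\|w\|_{H^1_x}\lesssim1$ and $\delta\lesssim\varepsilon$. In particular $a$ is uniformly bounded. Using (9) and (10), we get
$$|N(\varphi)-N(a\chi)|\lesssim|w|+|w|^3,\qquad \|\rho_1\|+\|\rho_2\|\lesssim\beta.$$
By (6),
$$\int|w|^3|z|\lesssim\|w\|_{L^4}^4+\|c\|_{L^4}^4\lesssim\|w\|_*^2+\varepsilon^{-1}\beta^4\lesssim\|w\|_*^2+e^{Ct}\delta^2.$$
Now (14) and Lemma 9 give $\frac d{dt}\|z\|^2\lesssim\|z\|^2+e^{Ct}\delta^2$. Gronwall's inequality and Lemma 9 yield (11). ∎

## 6. A Strichartz estimate uniform in the width

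In this section and the next, $d=1$.

**Proposition 10.** *Let $u\in C(I;H^1_0(S))$ solve $iu_t=Au+F_1+F_2$. Then, uniformly for small ε,*
$$\|u\|_{L^4_I}\lesssim\tau^{1/8}\Big(\sup_I\|u\|_*+\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^{4/3}_I}\Big).$$

The Sobolev inequality (7) alone would lose a factor $\varepsilon^{-1/4}$.

*Proof.* Put $U=\sup_I\|u\|_*$, $p=-i\varepsilon\partial_x$ and $H=p^2-\partial_y^2=\varepsilon^2A_0+\mu_1$. Then $H>1$ and $\|u\|_*=\|H^{1/2}u\|$. For $\Lambda=1,2,4,\dots$, let $Q_\Lambda=\mathbf 1_{[\Lambda,2\Lambda)}(H^{1/2})$. These projections sum to the identity and commute with $p$ and $A_0$. Also $\|p^jQ_\Lambda\|\le(2\Lambda)^j$.

**Step 1: a transverse operator.** Take $\chi_j=\sin(j\pi(y+1)/2)$, so that $\mu_j=j^2\pi^2/4$. Let $y_{jk}=\int y\chi_j\chi_k\,dy$. By parity $y_{jj}=0$ for every $j$, and integration by parts gives $(\mu_j-\mu_k)y_{jk}=-2\int\chi_j\chi_k'$.

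Define $G$ by the real antisymmetric matrix $G_{jk}=y_{jk}/(\mu_j-\mu_k)$, with $G_{jj}=0$. Then
$$|G_{jk}|\lesssim\frac{k}{(j^2-k^2)^2}\le\frac1{(j+k)(j-k)^2}\qquad(j\ne k).$$
It follows that $G\chi_k\in H^2\cap H^1_0$ and $[L,G]\chi_k=y\chi_k$. By Schur's test, $G$ maps $L^2$ boundedly into $H^1_0\subset L^\infty$. By duality it maps $L^1$ into $L^2$. In particular $G$, acting in $y$, is bounded on $L^2(S)$ and on $L^{4/3}(S)$.

**Step 2: a normal form.** In the following operator products, functions act by multiplication. Put
$$K=2Gp^2\kappa,\qquad \mathcal T=1+\varepsilon K,\qquad B=\mathcal TA-A_0\mathcal T.$$
Write $\ell=\varepsilon^{-1}(m^{-2}-1)=2y\kappa+\varepsilon\ell_1$, where $\ell$ and $\ell_1$ are uniformly bounded. Then $B$ is the sum of the three operators
$$A-A_0=2\varepsilon^{-1}y\,p\kappa p+p\ell_1p+W,$$
$$\varepsilon[K,A_0]=-2\varepsilon^{-1}y\,p^2\kappa+2\varepsilon^{-1}Gp^2[\kappa,p^2],$$
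$$\varepsilon K(A-A_0)=2Gp^2\kappa(p\ell p+\varepsilon W).$$
Since $[\kappa,p]=i\varepsilon\kappa'$, the negative powers of ε cancel:
$$B=2iy\,p\kappa'+p\ell_1p+W+2iGp^2(\kappa'p+p\kappa')+2Gp^2(p\kappa\ell p+i\varepsilon\kappa'\ell p+\varepsilon\kappa W).$$

We use this identity only after applying $Q_\Lambda$ on the left. It then holds for $u\in C_c^\infty(S)$, with distributional $x$-derivatives. It extends to $H^1_0$ by density, because $\mathcal T^*Q_\Lambda$ maps $L^2$ boundedly into $H^2\cap H^1_0$.

As $p$ commutes with $y$ and $G$, each term of $B$ has the form $p^jEp^k$, with $j\le3$, $k\le1$ and $E$ uniformly bounded on $L^2$. Also $\|p(\kappa u)\|\lesssim U$. Therefore
$$\|Q_\Lambda Bu\|\lesssim\Lambda^3U,\qquad \|Q_\Lambda Ku\|\lesssim\Lambda U. \tag{15}$$

**Step 3: frequencies $\Lambda\le\varepsilon^{-1/2}$.** The function $v_\Lambda=Q_\Lambda\mathcal Tu$ satisfies
$$(i\partial_t-A_0)v_\Lambda=Q_\Lambda Bu+Q_\Lambda\mathcal T(F_1+F_2),$$
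$$\|v_\Lambda\|\lesssim(\Lambda^{-1}+\varepsilon\Lambda)U\lesssim\Lambda^{-1}U.$$
Split $I$ into $\Lambda^4$ intervals $I'$ of length $\tau\Lambda^{-4}$.

A function in the range of $Q_\Lambda$ involves at most $2\Lambda$ transverse modes, each bounded by 1. Its $L^4_y$ norm is therefore at most $C\Lambda^{1/4}$ times its $L^2_y$ norm. On each mode, $e^{-itA_0}$ equals $e^{it\partial_x^2}$ times a phase. Minkowski's inequality and Lemma 6 give
$$\|e^{-itA_0}Q_\Lambda h\|_{L^4_{I'}}\lesssim\sigma\|h\|,\qquad \sigma=\Lambda^{1/4}|I'|^{1/8}=\tau^{1/8}\Lambda^{-1/4}. \tag{16}$$

Next, $Q_\Lambda\mathcal T=Q_\Lambda+(2\varepsilon p^2Q_\Lambda)Q_\Lambda G\kappa$. The operator in parentheses commutes with $A_0$ and has $L^2$ norm at most $8\varepsilon\Lambda^2\le8$. So $Q_\Lambda\mathcal T$ is uniformly bounded on $L^2$. By Step 1 and the dual of (16),
$$\Big\|\int_{I'}e^{isA_0}Q_\Lambda\mathcal TF_2(s)\,ds\Big\|\lesssim\sigma\|F_2\|_{L^{4/3}_{I'}}.$$
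Duhamel's formula, (15), (16) and the Christ–Kiselev lemma now yield
$$\|v_\Lambda\|_{L^4_{I'}}\lesssim\sigma\big(\Lambda^{-1}U+|I'|\Lambda^3U+\|F_1\|_{L^1(I';L^2)}\big)+\sigma^2\|F_2\|_{L^{4/3}_{I'}}.$$
Here $|I'|\Lambda^3\le\Lambda^{-1}$ and $\sigma\le1$. Summing fourth powers over the $\Lambda^4$ intervals gives
$$\|v_\Lambda\|_{L^4_I}\lesssim\tau^{1/8}\Lambda^{-1/4}\big(U+\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^{4/3}_I}\big).$$
This is summable over dyadic Λ.

**Step 4: the remainder.** Put
$$r=u-\sum_{\Lambda\le\varepsilon^{-1/2}}v_\Lambda=\sum_{\Lambda>\varepsilon^{-1/2}}Q_\Lambda u-\varepsilon\sum_{\Lambda\le\varepsilon^{-1/2}}Q_\Lambda Ku.$$
By (15), $\|r\|\lesssim\varepsilon^{1/2}U$ and $\|r\|_*\lesssim U$. Then (7) gives $\|r(t)\|_{L^4}\lesssim U$. Hence $\|r\|_{L^4_I}\lesssim\tau^{1/4}U$, which completes the proof. ∎

## 7. Proof of Theorem 1

We have $\|\varphi_0\|_*\le\delta+\|a_0\chi\|_*\lesssim\delta+1$. Lemmas 5(a) and 7(a) give $\|\varphi(t)\|_*+\|\theta(t)\chi\|_*\lesssim\delta+1$. This proves (4) when $\delta>1$. Assume from now on that $\delta\le1$.

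Apply Proposition 10 to φ, with $F_2=N(\varphi)$:
$$\|\varphi\|_{L^4_I}\lesssim\tau^{1/8}\big(\|\varphi_0\|_*+\|\varphi\|_{L^4_I}^3\big).$$
Since $\|\varphi_0\|_*\lesssim1$, continuity in τ and subdivision give
$$\|\varphi\|_{L^4_I}\lesssim\tau^{1/8}\|\varphi_0\|_*\qquad(\tau\le1). \tag{17}$$

Fix $T>0$. By Lemmas 7–9, there is a constant $C_0$ such that, with $\eta=e^{C_0T}\delta$ and for every $I\subset[0,T]$,
$$\sup_I\|\rho_1\|+\|\rho_2\|_{L^{4/3}_I}+\|c\|_{L^4_I}\lesssim\eta,\qquad \sup_I\|z\|_*\lesssim\sup_I\|z\|+\eta.$$
Put $Y=\sup_I\|z\|$ and $R=\|z\|_{L^4_I}$. Hölder's inequality, (17) and Lemma 7(a) give
$$\|N(\varphi)-N(a\chi)-\rho_2\|_{L^{4/3}_I}\lesssim\big(\|\varphi\|_{L^4_I}^2+\|a\|_{L^4_I}^2\big)\|w\|_{L^4_I}+\eta\lesssim\tau^{1/4}R+\eta.$$
Apply Proposition 10 to (13), and integrate (14). We obtain
$$R\lesssim Y+\eta+\tau^{1/4}R,\qquad Y^2\le\|z(t_0)\|^2+C\eta Y+C(\tau^{1/4}R+\eta)R.$$

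Let τ be at most a small constant, independent of $T$, ε and δ. The first inequality gives $R\lesssim Y+\eta$. The second then gives $Y\lesssim\|z(t_0)\|+\eta$.

Iterating over $O(1+T)$ intervals, starting from $\|z(0)\|\lesssim\delta$, we get $\|z(T)\|\lesssim e^{CT}\delta$. Lemma 9 gives (11), and hence (4). ∎

## 8. Proof of Theorem 4

**(i)** Take $\varphi_0=\varepsilon^sh(x)\chi_2(y)$ with $h\in H^2$ and $\|h\|=1$. This family is bounded in $X^s$, and $\theta=0$. Conservation of mass gives $\operatorname{err}(T)=\varepsilon^s$.

**(ii)** Since $\chi^3$ is not a multiple of χ, there is $k\ge2$ with $\gamma_k=\int\chi^3\chi_k\ne0$. Choose $h\in C_c^\infty((0,T)\times\mathbb M)$ with $\iint|\theta|^2\theta\,\bar h\ne0$, and put $\zeta=h\chi_k$. Then
$$(i\partial_t-A)\zeta=-\frac{\mu_k-\mu_1}{\varepsilon^2}\,\zeta+(i\partial_t+\partial_x^2-V)\zeta+O_{L^2}(\varepsilon).$$
The first two terms are orthogonal to $\theta\chi$. By Corollary 3, $\varphi\to\theta\chi$ in $L^\infty(0,T;H^1)$. Testing (2) against ζ therefore gives
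$$\frac{\mu_k-\mu_1}{\varepsilon^2}\int_0^T\langle\varphi-\theta\chi,\zeta\rangle\,dt\longrightarrow-\lambda\gamma_k\iint|\theta|^2\theta\,\bar h\ne0.$$
This proves (ii).

**(iii)** Put $g=L^{-1}(y\chi)$ and
$$\Xi(\xi)=3\xi^2\int y^2\chi^2\,dy-4\xi^4\int y\chi g\,dy.$$
Fix $\xi_0\in(0,1)$ so small that $\Xi(\xi_0)>0$. Let $\xi=\varepsilon n$, so that $\xi\to\xi_0$. Define
$$\Psi=e^{i(nx-n^2t)},\qquad k=\chi-2\varepsilon\xi^2\kappa g,\qquad q=\Psi k.$$
Direct differentiation gives
$$\Psi^{-1}(A-i\partial_t)q=n^2(m^{-2}-1)k+\varepsilon^{-2}Lk-in\big(2m^{-2}k_x+(m^{-2})_xk\big)-(m^{-2}k_x)_x+Wk.$$
Insert $m^{-2}=1+2\varepsilon y\kappa+3\varepsilon^2y^2\kappa^2+O(\varepsilon^3)$. The terms of order $1/\varepsilon$ cancel, and the right side equals $\mathcal R+O(\varepsilon)$, where
$$\mathcal R=V\chi+\kappa^2(3\xi^2y^2\chi-4\xi^4yg)+i\kappa'(4\xi^3g-2\xi y\chi).$$
Since $g$ and $y\chi$ are orthogonal to χ, we have $\int\mathcal R\chi\,dy=V+\Xi(\xi)\kappa^2$.

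Set
$$D(t)=\langle\varphi,q\rangle-\langle\theta,\Psi\rangle=\langle\varphi-\theta\chi,q\rangle.$$
Then $D(0)=0$ and $|D|\lesssim\operatorname{err}(T)$ on $[0,T]$. Equations (2) and (3) give
$$iD'=\Xi(\xi)\langle\theta,\kappa^2\Psi\rangle+O\big(\operatorname{err}(T)+\varepsilon\alpha+\|\varphi(t)\|_{L^4}^3+\|\theta(t)\|_{L^4}^3\big). \tag{18}$$

For these data $\delta+\|\varphi_0\|_*\lesssim\alpha$. If α is small, (17) and Lemma 7(a) show that φ and θ are $O(\alpha)$ in $L^4_{[0,1]}$. Lemma 6 then gives $\|\theta(t)-\alpha\Psi(t)\|\lesssim t\alpha+\alpha^3$ for $t\le1$. Integrating (18) up to $t\le\min(1,T)$ yields
$$t\,\alpha\,\Xi(\xi)\int_{\mathbb M}\kappa^2\,dx\le C\big(\operatorname{err}(T)+\varepsilon\alpha+t^2\alpha+\alpha^3\big).$$
For a closed curve, $\int\kappa^2>0$. First fix $t$ small, and then choose $\alpha_0$ and $\varepsilon_0$ small. The last three terms are absorbed by the left side, and $\operatorname{err}(T)\ge c_0\alpha$ follows. ∎
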